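\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Non-constant global solutions for periodic NLS]{Existence and non-existence of non-constant global solutions for periodic NLS with non-gauge invariant power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $i\partial_tu+\Delta u=|u|^p$ on $\T^n$.
Fujiwara and Georgiev proved that, for $n=1$ and $p=2$, every global $L^2$ solution is constant in space, and Liu and Oh asked about the case $n=2$.
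We show that the quadratic equation has smooth non-constant global solutions in every dimension $n\ge2$.
In one dimension, we show that all global weak solutions are constant in space if and only if $p\le2$.
Non-constant global weak solutions are also constructed for $p>2$ in every dimension, and for every $p>1$ when $n\ge3$.
This decides the question for all $(n,p)$ except $n=2$, $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}

On the Euclidean space, dispersion can make a small solution of a nonlinear Schr\"odinger equation decay before the nonlinearity has a large effect.
On a torus, linear solutions do not decay, and any decay has to be produced by the nonlinearity itself.
In this work we ask which solutions can decay in this way for the Cauchy problem
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^p,& t\ge0,\ x\in\T^n,\\
u(0,x)=\phi(x),& x\in\T^n,
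\end{cases}
\end{equation}
where $p>1$ and $\T=\R/2\pi\Z$.
Tori carry the normalized measure, and $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$.
We call $u$ a \emph{global weak solution} if $u\in L^p([0,T]\times\T^n)$ for every $T>0$ and the equation holds in the sense of distributions for $t>0$.
The Fourier coefficients of such a solution are absolutely continuous on each $[0,T]$, which gives a meaning to the initial condition.

The first obstructions to global existence came from the Fourier $0$ mode.
Oh \cite{Oh} excluded global weak solutions when $\Im\hat\phi(0)<0$, and Fujiwara and Ozawa \cite{FO} excluded global strong solutions also when $\Re\hat\phi(0)\ne0$.
No further condition on $\hat\phi(0)$ is possible, because
\begin{equation}\label{eq:const}
u(t,x)=i\mu_0\big(1+(p-1)\mu_0^{p-1}t\big)^{-\frac1{p-1}},\qquad\mu_0\ge0,
\end{equation}
is a global solution.
By taking the oscillating modes into account, Fujiwara and Georgiev obtained a complete answer in one case.

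\begin{Proposition}[{\cite[Proposition 1.2]{FG}}]\label{P:FG}
Let $n=1$ and $p=2$.
Every solution of \eqref{eq:NLS} in $C([0,\infty);L^2)\cap C^1([0,\infty);H^{-2})$ is of the form \eqref{eq:const}.
\end{Proposition}

Liu and Oh \cite{LO} proved local well-posedness in $L^2(\T^2)$ for $p=2$, and raised the question of whether Proposition \ref{P:FG} has a two-dimensional counterpart.
We are not aware of an answer to this question, or of a classification of global solutions for any other pair $(n,p)$.

Our aim is to determine the range of validity of Proposition \ref{P:FG}.
In one dimension it extends to all subquadratic powers, and no regularity has to be assumed.

\begin{Proposition}\label{P:1D}
Let $n=1$ and $1<p\le2$.
Then \eqref{eq:NLS} has a global weak solution if and only if $\phi=i\mu_0$ with a constant $\mu_0\ge0$.
The solution is then given by \eqref{eq:const}.
\end{Proposition}

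The question of Liu and Oh has a negative answer, even for smooth solutions.

\begin{Proposition}\label{P:2D}
Let $n\ge2$ and $p=2$.
There is a solution $u\in C^\infty([0,\infty)\times\T^n)$ of \eqref{eq:NLS} such that $u(t)$ is non-constant for every $t\ge0$, and $\|tu(t)-i\|_{L^\infty}\to0$ as $t\to\infty$.
\end{Proposition}

The restriction $p\le2$ in Proposition \ref{P:1D} is also sharp.

\begin{Proposition}\label{P:super}
Let $n\ge1$, $p>2$, $s>n/2$ and $\mu_0>0$.
There is $\delta>0$ such that, when $\|\phi-i\mu_0\|_{H^s}<\delta$, \eqref{eq:NLS} has a solution in $C([0,\infty);H^s)$ if and only if $\Re\hat\phi(0)=0$.
\end{Proposition}

Finally, from dimension three on, weak solutions can vanish in finite time.

\begin{Proposition}\label{P:3D}
Let $n\ge3$ and $1<p\le2$.
There is a nonzero global weak solution of \eqref{eq:NLS}, with continuous initial data, which vanishes for $t\ge1$.
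In particular, it is not constant in space.
\end{Proposition}

These statements combine as follows.

\begin{Corollary}
Let $n\ge1$ and $p>1$, with $p\ge2$ if $n=2$.
All global weak solutions of \eqref{eq:NLS} are constant in space if and only if $n=1$ and $p\le2$.
\end{Corollary}

We do not settle the case $n=2$, $1<p<2$.
For $n\ge3$ and $1<p<2$, we do not know whether a non-constant global solution can be a strong solution.

We now indicate the methods and their origins.
As in \cite{FG}, Proposition \ref{P:1D} comes from comparing the $0$ mode with the oscillation.
The comparison rests here on a moment inequality for linear solutions, which needs no algebraic structure of $|u|^p$.
Weak solutions are first shown to be regular, by combining Zygmund's $L^4$ computation \cite{Z} (see also \cite{B}) with integration by parts in time, as in \cite{FG,GKO}, and a truncation argument.

For Proposition \ref{P:2D}, we use that a mode $k+\ell$ with $k\perp\ell$ can damp the modes $k$ and $\ell$.
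We build an infinite tree of such triples in which every mode is damped by higher ones.
Designing a set of frequencies with prescribed resonances goes back to \cite{CKSTT}, and realizing a resonant solution by solving from $t=\infty$ is the method of modified wave operators, as in \cite{HPTV}.
For infinite cascades in the cubic equation on $\T^2$, see \cite{Chen}.
Proposition \ref{P:super} follows from a corrected energy.
A similar correction is used in \cite{Sh} for a damped equation.

Proposition \ref{P:3D} is proved by convex integration \cite{DS}, with concentration in time as in \cite{CL}.
The non-unique solutions of periodic NLS in \cite{Christ,Peng} require a generalized meaning of the nonlinearity.
Here $|u|^p$ is an integrable function, and the large dispersive error is absorbed by Riesz products of small mass.

In the next section we rewrite the equation and prove the a priori estimates.
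Propositions \ref{P:1D}--\ref{P:3D} are proved in the four remaining sections.

\section{Preparation}

We put $v=-iu$, so that the equation becomes
\begin{equation}\label{eq:v}
\partial_tv-i\Delta v=-F,\qquad F=|v|^p.
\end{equation}
We write
\[
a_k(t)=e^{i|k|^2t}\hat v(t,k),\qquad\mu=a_0,\qquad h(t)=\|v(t)\|_{L^p}^p .
\]
Then $\dot a_k=-e^{i|k|^2t}\hat F(t,k)$, and hence $|\dot a_k|\le h$.

\begin{Lemma}\label{L:zero}
Every global weak solution satisfies
\[
a_k(t)=\int_t^\infty e^{i|k|^2\tau}\hat F(\tau,k)\,d\tau,\qquad
|a_k(t)|\le\mu(t)=\int_t^\infty h(\tau)\,d\tau<\infty.
\]
\end{Lemma}

\begin{proof}
We have $\Re\dot\mu=-h\le-|\Re\mu|^p$.
If $\Re\mu$ became negative, it would reach $-\infty$ in finite time.
Therefore $h$ is integrable on $(0,\infty)$, and each $a_k$ has a limit at infinity.
This limit is $0$, since $|a_k|^p\le h$ almost everywhere.
\end{proof}

In the rest of this section $n=1$.
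The next estimate is linear.

\begin{Lemma}\label{L:L4}
Let $I$ be a compact interval and let $f\in L^1(I\times\T)$ have Fourier coefficients $a_k(t)e^{-ik^2t}$.
Assume that the $a_k$ are absolutely continuous, $|a_k|\le1$, and $|\dot a_k|\le h$ for some $h$ with $\int_Ih\le1$.
\begin{itemize}
\item[(a)] If $f\in L^\infty(I;L^2)$, then $f\in L^4(I\times\T)$.
\item[(b)] If $1\le r<2$, then $\|f\|_{L^r(I;L^4)}\le C(1+\|f\|_{L^r(I;L^1)})$, with $C=C(r,|I|)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By taking Fej\'er means, we may assume that only finitely many $a_k$ are nonzero, provided that our bounds are uniform.
We have
\begin{equation}\label{eq:quartic}
\|f(t)\|_{L^4}^4=\sum_{m,j,k}a_m\overline{a_{m+j}}\,a_{m+j+k}\overline{a_{m+k}}\,e^{-2ijkt}.
\end{equation}
The terms with $jk=0$ contribute at most $2\|a\|_{\ell^2}^4$.
In the other terms we integrate by parts in time.
We bound the differentiated factor, or one factor of the boundary term, in $\ell^\infty$.
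For $2\le q<3$, the H\"older and Young inequalities bound the remaining sum by
\[
\sum_m|a_m|\Big(\sum_{j\ne0}\frac{|a_{m-j}|}{|j|}\Big)^2
\le\|a\|_{\ell^q}\Big\|\sum_{j\ne0}\frac{|a_{m-j}|}{|j|}\Big\|_{\ell_m^{2q'}}^2
\le C_q\|a\|_{\ell^q}^3\le C_q\|a\|_{\ell^2}^{6/q}.
\]
Thus
\begin{equation}\label{eq:L4}
\int_I\|f\|_{L^4}^4dt\le2\int_I\|a\|_{\ell^2}^4dt+C_q\sup_I\|a\|_{\ell^2}^{6/q},
\end{equation}
which gives (a).
We have used only $\|a\|_{\ell^\infty}\le1$ and $\int_I\|\dot a\|_{\ell^\infty}dt\le1$.

For $\Lambda\ge1$, consider the closed set $G=\{t\in I:\|a(t)\|_{\ell^2}\le\Lambda\}$.
If $G$ is not empty, let $\tilde a$ equal $a$ on $G$, be affine on each gap between points of $G$, and be constant on the gaps at the ends of $I$.
Then $\tilde a$ is absolutely continuous, it satisfies the two conditions just mentioned, and $\|\tilde a\|_{\ell^2}\le\min(\|a\|_{\ell^2},\Lambda)$.
Applying \eqref{eq:L4} to $\tilde a$ and using the Chebyshev inequality on $G$, we obtain
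\[
|\{t\in I:\|f(t)\|_{L^4}>\Lambda\}|
\le3\Lambda^{-4}\int_I\min(\|f\|_{L^2},\Lambda)^4dt+C_q\Lambda^{6/q-4}.
\]
This also holds if $G$ is empty.
Choose $q$ with $r<4-6/q$, and integrate against $\Lambda^{r-1}d\Lambda$.
The result is $\|f\|_{L^r(I;L^4)}\lesssim1+\|f\|_{L^r(I;L^2)}$.
Now (b) follows from $\|f\|_{L^2}\le\|f\|_{L^1}^{1/3}\|f\|_{L^4}^{2/3}$.
\end{proof}

The endpoint $p=2$ requires one more estimate.
We use van der Corput's second derivative test \cite[Theorem 2.2]{GK} in the form
\begin{equation}\label{eq:vdC}
\Big|\sum_{|k|\le\lambda}e^{i(kx+k^2t)}\Big|\lesssim\lambda|t|^{1/2}+|t|^{-1/2},\qquad\lambda\ge1,\ t\ne0.
\end{equation}

\begin{Lemma}\label{L:shift}
Let $b\in L^2(\R;\ell^2)$ satisfy $\dot b_k=e^{ik^2t}\hat G(t,k)$ with $G\in L^1(\R\times\T)$.
For $\lambda\ge1$ and $0<\tau\le\lambda^{-5/6}$, we have
\[
\omega(\tau):=\int_\R\sum_{|k|\le\lambda}|b_k(t+\tau)-b_k(t)|^2dt\le C\lambda^{-1/6},
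\]
where $C$ depends only on the norms of $b$ and $G$.
\end{Lemma}

\begin{proof}
Let $g(t)=\|G(t)\|_{L^1}$.
By \eqref{eq:vdC}, the inner product of the increments of $(b_k)_{|k|\le\lambda}$ over $[t,t+\tau]$ and $[t+\tau,t+2\tau]$ is bounded by
\[
C\int_t^{t+\tau}\!\int_{t+\tau}^{t+2\tau}\big(\lambda(s'-s)^{1/2}+(s'-s)^{-1/2}\big)g(s)g(s')\,ds'ds.
\]
For fixed $s<s'$, the relevant values of $t$ form a set of measure at most $s'-s$.
Integration in $t$ therefore gives $|\omega(2\tau)-2\omega(\tau)|\lesssim\tau^{1/2}+\lambda\tau^{3/2}$ for every $\tau>0$.
Hence
\[
\frac{\omega(\tau)}{\tau}\le\frac{\omega(2\tau)}{2\tau}+C(\tau^{-1/2}+\lambda\tau^{1/2}).
\]
We iterate until the argument of $\omega$ is comparable to $\lambda^{-2/3}$, and use that $\omega$ is bounded.
This yields $\omega(\tau)\lesssim\tau\lambda^{2/3}+\tau^{1/2}$.
\end{proof}

\begin{Corollary}\label{C:reg}
Let $n=1$ and $1<p\le2$.
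Every global weak solution belongs to $C(I;L^2)\cap L^4(I\times\T)$ for each compact interval $I\subset(0,\infty)$.
\end{Corollary}

\begin{proof}
If $\mu(0)=0$, then $v=0$.
Otherwise Lemma \ref{L:L4} applies to $v/\mu(0)$.
It suffices to show that $a$ is bounded in $\ell^2$ on $I$.
Indeed, (a) then gives $v\in L^4$, so that $F\in L^2(I\times\T)$ and $a\in C(I;\ell^2)$.

If $p<2$, (b) with $r=p$ gives $F\in L^1(I;L^2)$ and $a(t)\in\ell^2$ for almost every $t$.
The bound follows.

Let $p=2$.
Take $\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $I$.
Lemma \ref{L:shift} applies to $b=\chi a$ and $G=\chi'v-\chi F$.
For $k\ne0$ and $t_1,t_2\in I$,
\[
a_k(t_2)-a_k(t_1)=-\sum_\ell\int_{t_1}^{t_2}\overline{b_\ell}\,b_{k+\ell}\,e^{-2ik\ell t}dt.
\]
The term $\ell=0$ is at most $\mu(0)\int_I|a_k|dt$, which is square summable in $k$.
The terms with $0<|\ell|\le|k|^{12}$ contribute $O(|k|^{-1}\log(2|k|))$, by integration by parts and Lemma \ref{L:zero}.

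Consider next $\lambda<|\ell|\le2\lambda$, where $\lambda=2^j|k|^{12}$ and $j\ge0$.
Put $\tau=(3\lambda)^{-5/6}$ and replace $b$ by $\tilde b(t)=\tau^{-1}\int_t^{t+\tau}b$.
By Lemma \ref{L:shift}, this changes the sum by $O(\lambda^{-1/12})$.
Since
\[
\|\tilde b\|_{L^\infty\ell^2}^2+\|\tilde b\|_{L^2\ell^2}\|\partial_t\tilde b\|_{L^2\ell^2}\lesssim\tau^{-1},
\]
integration by parts bounds the new sum by $C(\tau\lambda)^{-1}\lesssim\lambda^{-1/6}$.
The sum over $j$ is thus $O(|k|^{-1})$.
Consequently $a(t_2)-a(t_1)$ is uniformly bounded in $\ell^2$, and we choose $t_1$ with $a(t_1)\in\ell^2$.
\end{proof}

The last lemma compares the effects of the nonlinearity on the $0$ mode and on the oscillation.
We write $\langle\cdot\rangle$ for the mean over $(t,x)\in\T\times\T$.

\begin{Lemma}\label{L:moment}
Let $1<p\le2$ and $V=m+e^{it\Delta}w$, where $m>0$ and $w\in L^2(\T)$ has mean zero.
Put $y=\|w\|_{L^2}/m$ and $Z_k=\langle|V|^pe^{-i(kx-k^2t)}\rangle$.
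Then
\[
\Big(\sum_{k\ne0}|Z_k|^2\Big)^{1/2}\le\gamma(y)\,y\,\langle|V|^p\rangle,\qquad
\gamma(y)=\frac{\sqrt{1+y^2/2}}{1+y^2}.
\]
\end{Lemma}

\begin{proof}
The functions $1$ and $e^{\pm i(kx-k^2t)}$, $k\ne0$, are orthonormal, and $|V|^p$ is real.
Hence $2\sum_{k\ne0}|Z_k|^2\le\langle|V|^{2p}\rangle-\langle|V|^p\rangle^2$.
The function $\varphi(q)=\log\langle|V|^q\rangle$ is convex, so $\varphi(2q)-2\varphi(q)$ is nondecreasing for $0<q\le2$.
By \eqref{eq:quartic} with constant coefficients, $\langle|V|^4\rangle\le2\langle|V|^2\rangle^2-m^4$.
Therefore
\[
\frac{\langle|V|^{2p}\rangle}{\langle|V|^p\rangle^2}-1
\le\frac{\langle|V|^4\rangle}{\langle|V|^2\rangle^2}-1
\le1-\frac1{(1+y^2)^2}=2y^2\gamma(y)^2.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{P:1D}}

Let $v$ be a global weak solution and put $w=v-\mu$.
By Lemma \ref{L:zero}, it suffices to prove $w=0$.
For an interval $I$ of length at most $2\pi$, let $X(I)=L^\infty(I;L^2)\cap L^4(I\times\T)$.
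The identity \eqref{eq:quartic} for linear solutions, the Duhamel formula and the H\"older inequality give
\begin{equation}\label{eq:Str}
\begin{gathered}
\|f\|_{X(I)}\lesssim\|f(t_*)\|_{L^2}+\|(\partial_t-i\Delta)f\|_{L^1(I;L^2)},\qquad t_*\in I,\\
\||f|^{p-1}g\|_{L^1(I;L^2)}\le|I|^{1-p/4}\|f\|_{L^4(I\times\T)}^{p-1}\|g\|_{L^4(I\times\T)}.
\end{gathered}
\end{equation}
These estimates apply to $v$ and $w$ by Corollary \ref{C:reg}.
Up to a function of $t$, the source term of $w$ is $\mu^p-|\mu+w|^p=O((\mu+|w|)^{p-1}|w|)$.
Using \eqref{eq:Str} on short intervals, we see that $w$ vanishes identically if it vanishes at one positive time.

We therefore assume that $w(t)\ne0$ for all $t>0$, and seek a contradiction.
Put
\[
I_j=[2\pi j,2\pi(j+1)],\quad\mu_j=\mu(2\pi j),\quad w_j=w(2\pi j),\quad y_j=\|w_j\|_{L^2}/\mu_j.
\]
Lemma \ref{L:zero} shows that $\mu_j>0$ and $\mu_j\to0$.
From now on $j$ is large.

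We first show that $y_j$ is bounded.
Lemma \ref{L:L4}(b), applied to $v/\mu_j$ with $r=1$, gives $\|v\|_{L^1(I_j;L^4)}\lesssim\mu_j+\mu_j^{1/p}\to0$.
A continuity argument based on \eqref{eq:Str} then yields
\[
A_j:=\|v\|_{X(I_j)}\lesssim\inf_{I_j}\|v(t)\|_{L^2}.
\]
In particular
$A_j\lesssim\|v\|_{L^2(I_j\times\T)}\lesssim\|v\|_{L^1(I_j\times\T)}^{1/3}A_j^{2/3}$.
It follows that
\[
A_j^p\sim\int_{I_j}h\,dt=\mu_j-\mu_{j+1}.
\]
By Lemma \ref{L:zero},
\[
\mu_j\le\|v(2\pi j)\|_{L^2}\le\sum_{l\ge j}\|F\|_{L^1(I_l;L^2)}\lesssim\sum_{l\ge j}A_l^p\lesssim\mu_j.
\]
Thus $A_j\sim\mu_j$ and $\mu_j-\mu_{j+1}\sim\mu_j^p$.
We conclude that
\begin{equation}\label{eq:bounded}
y_j\lesssim1,\qquad\mu_j^{p-1}\sim j^{-1}.
\end{equation}

We next compare $v$ on $I_j$ with $V=\mu_j+W$, where $W=e^{it\Delta}w_j$.
Recall that $e^{2\pi i\Delta}$ is the identity.
By \eqref{eq:Str} and \eqref{eq:bounded},
\[
\|w-W\|_{X(I_j)}\lesssim j^{-1}\|w_j\|_{L^2},\qquad\sup_{I_j}|\mu-\mu_j|\lesssim\mu_j^p.
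\]
The gradient of $z\mapsto|z|^p$ is $(p-1)$-H\"older continuous.
Hence
\[
\big|(|v|^p-\mu^p)-(|V|^p-\mu_j^p)\big|
\lesssim(\mu+|w|+|W|)^{p-1}|w-W|+|\mu-\mu_j|^{p-1}|W|,
\]
and the right-hand side is $O(j^{-p}\|w_j\|_{L^2})$ in $L^1(I_j;L^2)$.
Put $\kappa_j=2\pi\langle|V|^p\rangle/\mu_j$, so that $\kappa_j\sim j^{-1}$.
Integrating the equations for the $a_k$ over $I_j$ and using Lemma \ref{L:moment}, we obtain
\[
\|w_{j+1}\|_{L^2}\ge\big(1-\kappa_j\gamma(y_j)-Cj^{-p}\big)\|w_j\|_{L^2},\qquad
\mu_{j+1}\le\big(1-\kappa_j+Cj^{-2}\big)\mu_j.
\]
Since $1-\gamma(y)\gtrsim y^2$ for bounded $y$, this implies
\[
\log y_{j+1}-\log y_j\ge c\,j^{-1}y_j^2-Cj^{-p}
\]
with $c>0$.
The last term is summable, so $y_j$ is bounded below by a positive constant.
The same inequality then forces $y_j\to\infty$, which contradicts \eqref{eq:bounded}.
\qed

\section{Proof of Proposition \ref{P:2D}}

It suffices to treat $n=2$.
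For $m\ge0$, let $\cA^m$ be the Banach algebra with norm $\|f\|_{\cA^m}=\sum_k(1+|k|)^m|\hat f(k)|$.
The linear flow is isometric on $\cA^m$.
We look for $v=\mu(t)(1+e^{it\Delta}c(t))$, where $\mu>0$ and $c$ has mean zero.
Equation \eqref{eq:v} becomes
\begin{equation}\label{eq:muc}
\dot\mu=-\mu^2(1+\|c\|_{L^2}^2),\qquad\dot c=\mu\,\mathcal N(t,c),
\end{equation}
where
\[
\mathcal N(t,c)=\|c\|_{L^2}^2c-e^{-it\Delta}\big(\overline{e^{it\Delta}c}+|e^{it\Delta}c|^2-\|c\|_{L^2}^2\big).
\]
This is a real polynomial map of $c\in\cA^m$, and it is $2\pi$-periodic in $t$.
Its time average is
\[
\mathcal N_0(c)=\|c\|_{L^2}^2c-\mathcal R(c),\qquad
\widehat{\mathcal R(c)}(k)=\sum_{\ell\ne0,\ \ell\cdot k=0}\overline{\hat c(\ell)}\,\hat c(k+\ell)\quad(k\ne0),
\]
where $\mathcal R(c)$ has mean zero.

\begin{Lemma}\label{L:res}
The equation $dc/ds=\mathcal N_0(c)$ has a solution $c^*$ on $[0,\infty)$ such that $c^*(s)\ne0$ for all $s$, $\int_0^\infty\|c^*\|_{L^2}^2ds<\infty$, and, for every $m$, $c^*\in C^1([0,\infty);\cA^m)$ and $\|c^*(s)\|_{\cA^m}\to0$ as $s\to\infty$.
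\end{Lemma}

\begin{proof}
It is enough to find a solution of $d\beta/d\sigma=-\mathcal R(\beta)$ with the same properties.
Indeed, we can then put
\[
\zeta(\sigma)=1+\int_\sigma^\infty\|\beta\|_{L^2}^2,\qquad s=\int_0^\sigma\zeta,\qquad c^*(s)=\beta(\sigma)/\zeta(\sigma).
\]

\emph{Step 1: the frequencies.}
We call an ordered pair $(\xi,\ell)$ of distinct nonzero lattice points resonant if $(\xi-\ell)\cdot\ell=0$.
Start with $K_0=\{(1,0)\}$, which is level $0$.
At level $j\ge1$, take the points $k\in K_0\cup\dots\cup K_{j-1}$ one at a time.
For each of them choose a positive integer $r$, and add the two points
\[
\ell(k,j)=rk^\perp,\qquad\xi(k,j)=k+rk^\perp,
\]
where $k^\perp$ is the rotation of $k$ by a right angle.
Let $K_j$ be the set of the points $\xi(k,j)$.
Level $j$ consists of $2^j$ points.

We require that all the points be distinct, and that the only resonant pairs among them be
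\begin{equation}\label{eq:pairs}
(\xi(k,j),k)\quad\text{and}\quad(\xi(k,j),\ell(k,j)).
\end{equation}
To see that this is possible, let $y$ be a point already chosen, and let $z=\theta k+rk^\perp$ with $\theta\in\{0,1\}$.
The equation $z=y$ has at most one solution $r$, and $(y-z)\cdot z=0$ has at most two.
The equation $(z-y)\cdot y=0$ is affine in $r$, and it is an identity only if $\theta=1$ and $y=k$.
Also $(\ell(k,j),\xi(k,j))$ is never resonant.
So fewer than $8\cdot2^{j+1}$ values of $r$ are excluded, and we may take $r\le2^{j+4}$.
The points of level $j$ then have length at most $2^{6j^2}$.

For $k\in K_j$ and $l>j$, we put $\hat\beta(k)=A_j$ and $\hat\beta(\ell(k,l))=B_{jl}$, with $A_j$ and $B_{jl}$ real.
All other coefficients are zero.
By \eqref{eq:pairs}, the equation for $\beta$ reduces to
\begin{equation}\label{eq:AB}
A_j'=-\sum_{l>j}A_lB_{jl},\qquad B_{jl}'=-A_jA_l\qquad(0\le j<l).
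\end{equation}

\emph{Step 2: the amplitudes.}
Let $\varepsilon_j=\exp(-64(3/2)^j)$, so that $\varepsilon_{j+1}=\varepsilon_j^{3/2}\le e^{-32}\varepsilon_j$.
We first solve \eqref{eq:AB} on $[0,J]$ with all indices at most $J$.
Put $A_J=\varepsilon_J$.
Once the $A_l$ with $l>j$ are known, the system for $A_j$ and the $B_{jl}$ is linear.
We solve it backward from $\sigma=J$, with $A_j(J)=B_{jJ}(J)=1$ and the other $B_{jl}(J)=0$.
All components are nonnegative and nonincreasing, and we multiply them by a common constant to get $A_j(0)=\varepsilon_j$.
The quantity $A_j^2-\sum_lB_{jl}^2$ is conserved, so it vanishes.

These solutions are uniformly bounded and equi-Lipschitz, and $A_lB_{jl}\le\varepsilon_l\varepsilon_j$.
Along a subsequence $J\to\infty$, they converge to a solution of \eqref{eq:AB} on $[0,\infty)$ with nonnegative, nonincreasing components and
\[
A_j(0)=\varepsilon_j,\qquad\sum_{l>j}B_{jl}^2\le A_j^2.
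\]
In particular $-A_j'\le2\varepsilon_{j+1}A_j$, and so
\begin{equation}\label{eq:lower}
A_j(\sigma)\ge\varepsilon_je^{-2\varepsilon_{j+1}\sigma}.
\end{equation}

\emph{Step 3: decay.}
Let $\sigma\ge8/\varepsilon_{j+1}$, and choose $l>j$ with $8/\varepsilon_l\le\sigma\le8/\varepsilon_{l+1}$.
By \eqref{eq:lower},
\[
\sigma A_l(2\sigma)\ge\sigma\varepsilon_le^{-4\varepsilon_{l+1}\sigma}\ge4 .
\]
The last inequality holds at the two endpoints, and hence between them by logarithmic concavity.
Therefore
\[
A_j(\sigma)\ge B_{jl}(\sigma)\ge\int_\sigma^{2\sigma}A_jA_l\ge4A_j(2\sigma).
\]
It follows that $A_j(\sigma)\lesssim\varepsilon_j\min(1,(\varepsilon_{j+1}\sigma)^{-2})$, uniformly in $j$.
Thus every $A_j$ and $B_{jl}$ tends to zero, and
\[
\int_0^\infty A_j\lesssim\varepsilon_{j+1}^{-1/3},\qquad
\int_0^\infty A_j^2\lesssim\varepsilon_j^{1/2},\qquad
B_{jl}(0)=\int_0^\infty A_jA_l\lesssim\varepsilon_l^{2/3}.
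\]
All coefficients of level $l$ are therefore $O(\varepsilon_l^{2/3})$.
Since $\sum_l2^l2^{6ml^2}\varepsilon_l^{2/3}<\infty$, dominated convergence shows that $\beta$ is continuous and tends to zero in every $\cA^m$.
The equation then shows that it is $C^1$.
Finally,
\[
\int_0^\infty\|\beta\|_{L^2}^2d\sigma\le2\sum_j|K_j|\int_0^\infty A_j^2d\sigma<\infty,
\]
and $\beta(\sigma)\ne0$ by \eqref{eq:lower}.
\end{proof}

We now construct a solution of \eqref{eq:muc} which follows $c^*$.
For large $S$, solve \eqref{eq:muc} backward from $t=0$, with $\mu(0)=e^{-S}$ and $c(0)=c^*(S)$.
We use $s=S-\int_t^0\mu$ as the independent variable and denote $d/ds$ by a prime.
We claim that for every $m$ there is $s_m$, independent of $S$, such that the solution exists in $\cA^m$ for $s_m\le s\le S$ and satisfies
\begin{equation}\label{eq:shadow}
e^{-s}\le\mu\le2e^{-s},\qquad\|c-c^*(s)\|_{\cA^m}\le C_0e^{-s},
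\end{equation}
where $C_0$ is an absolute constant.

Suppose that $\|c\|_{\cA^m}\le1/6$, $\|c^*\|_{\cA^m}\le1/6$ and $\mu\le2e^{-s}$ on an interval ending at $S$.
On this ball $\mathcal N_0$ has Lipschitz constant at most $1/2$.
The map
\[
\mathcal G(t,c)=\int_0^t\big(\mathcal N(\tau,c)-\mathcal N_0(c)\big)d\tau
\]
is periodic in $t$, so it is bounded on the ball together with its derivative in $c$.
Put $d=c-\mu\mathcal G(t,c)-c^*$.
Since $t'=1/\mu$, $c'=\mathcal N(t,c)$ and $\mu'=O(\mu)$, we have
\[
d'=\mathcal N_0(c)-\mathcal N_0(c^*)+O(\mu),\qquad d(S)=0.
\]
Hence $\|d'\|_{\cA^m}\le\frac12\|d\|_{\cA^m}+Ce^{-s}$, and the Gronwall inequality gives
\[
\|d(s)\|_{\cA^m}\le C\int_s^Se^{(\sigma-s)/2}e^{-\sigma}d\sigma\le2Ce^{-s}.
\]
This proves the second estimate in \eqref{eq:shadow}.
Moreover,
\[
0\le\log(e^s\mu)=\int_s^S\|c\|_{L^2}^2d\sigma\le2\int_s^\infty\big(\|c^*\|_{L^2}^2+C_0^2e^{-2\sigma}\big)d\sigma.
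\]
By Lemma \ref{L:res}, these estimates strictly improve our assumptions for $s\ge s_m$ if $s_m$ is large.
The claim follows by continuity.

For large $s$ we have $\|(c^*)'\|_{\cA^0}\le\frac12\|c^*\|_{\cA^0}$, and so $\|c^*(s)\|_{\cA^0}\gtrsim e^{-s/2}$.
We enlarge $s_0$ so that $\|c^*(s)\|_{\cA^0}\ge2C_0e^{-s}$ for $s\ge s_0$.

Translate the solution $v$ in time so that $s=s_0$ corresponds to $t=0$.
This gives a solution $v^S$ of \eqref{eq:v} on $[0,T_S]$, where $T_S\ge(e^S-e^{s_0})/2$.
By \eqref{eq:shadow}, $v^S$ is uniformly bounded in $\cA^0$, and also in $\cA^m$ on the range $s\ge s_m$.
The remaining range $s_0\le s\le s_m$ is a time interval of length at most $e^{s_m}$.
On it, the inequality $\||v|^2\|_{\cA^m}\le C_m\|v\|_{\cA^0}\|v\|_{\cA^m}$ and the Gronwall inequality extend the $\cA^m$ bound.

By the Ascoli--Arzel\`a theorem, a subsequence of $v^S$ converges to a smooth global solution $v$.
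Its mean $\mu$ and the function $s(t)=s_0+\int_0^t\mu$ satisfy
\[
e^{-s}\le\mu\le2e^{-s},\qquad
\tfrac12\|c^*(s)\|_{\cA^0}\le\|v/\mu-1\|_{\cA^0}\le\tfrac32\|c^*(s)\|_{\cA^0}.
\]
Thus $v(t)$ is never constant, $s(t)\to\infty$, and $v/\mu\to1$ uniformly.
The first equation in \eqref{eq:muc} gives $t\mu(t)\to1$.
\qed

\section{Proof of Proposition \ref{P:super}}

The condition $\Re\hat\phi(0)=0$ is necessary by Lemma \ref{L:zero}.
Assume that it holds, and write $v=\mu(1+b)$, where $\mu>0$ and $b$ has mean zero.
In this section $\|\cdot\|$ denotes the $H^s$ norm, with weight $\langle k\rangle^{2s}=(1+|k|^2)^s$.
For small $\|b\|$, the map $b\mapsto|1+b|^p$ is real analytic on $H^s$.
Equation \eqref{eq:v} is equivalent to the locally well-posed system
\[
\dot\mu=-\mu^p\int|1+b|^pdx,\qquad
\partial_tb-i\Delta b=-\mu^{p-1}\Big(|1+b|^p-(1+b)\int|1+b|^pdx\Big).
\]
The last right-hand side equals $-\mu^{p-1}\big((\frac p2-1)b+\frac p2\bar b+O(\|b\|^2)\big)$ in $H^s$.
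Put
\[
Q=\sum_{k\ne0}\frac{\langle k\rangle^{2s}}{|k|^2}\Im\big(\hat b(k)\hat b(-k)\big),\qquad
Y=\sum_{k\ne0}\langle k\rangle^{2s}\Re\big(\hat b(k)\hat b(-k)\big).
\]
Then
\[
\frac d{dt}\|b\|^2=-\mu^{p-1}\big((p-2)\|b\|^2+pY+O(\|b\|^3)\big),\qquad
\dot Q=-2Y+O(\mu^{p-1}\|b\|^2).
\]
Therefore $E=\|b\|^2-\frac p2\mu^{p-1}Q$ satisfies
\[
\dot E=-\mu^{p-1}\big(p-2+O(\|b\|+\mu^{p-1})\big)\|b\|^2.
\]
Since $p>2$, there is $\eta>0$ such that $E$ is comparable to $\|b\|^2$ and nonincreasing as long as $\mu\le\eta$ and $\|b\|\le\eta$.

We have $-C\mu^p\le\dot\mu\le-\mu^p$.
So $\mu$ remains positive, and it falls below $\eta$ before a time depending only on $\eta$ and $p$.
Up to that time, the Gronwall inequality gives $\|b(t)\|\le C(\mu_0)\|b(0)\|$.
Afterwards, the monotonicity of $E$ gives a bound of the same form.
If $\delta$ is small, $\|b(t)\|$ never reaches $\eta$, and the solution is global.
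\qed

\section{Proof of Proposition \ref{P:3D}}

It suffices to treat $n=3$.
We write $Q=[0,1]\times\T^3$, $\cA=\cA^0(\T^3)$, $L=\partial_t-i\Delta$, and
\[
\cD F(t)=\int_t^1e^{i(t-\tau)\Delta}F(\tau)\,d\tau .
\]
Thus $L\cD F=-F$ and $\cD F(1)=0$.
We now regard $F$ as the unknown, and look for a nonzero solution of $F=|\cD F|^p$.

\begin{Lemma}\label{L:Wiener}
The map $f\mapsto|f|^p$ from $C^2(\T^3)$ to $\cA$ is bounded and uniformly continuous on bounded sets.
For each bounded set $\mathcal B\subset C^2$ and each $\eta>0$, there is $C$ such that
\begin{equation}\label{eq:homog}
\big\||f_1+\zeta f_2|^p-|\zeta f_2|^p\big\|_{\cA}\le\eta|\zeta|^p+C,\qquad f_1,f_2\in\mathcal B,\ \zeta\in\mathbb C.
\end{equation}
\end{Lemma}

\begin{proof}
Let $f$ lie in a bounded subset of $C^2$, and consider the second difference
\[
D_y=|f(\cdot+y)|^p+|f(\cdot-y)|^p-2|f|^p.
\]
Convexity of $|z|^p$ gives $D_y\ge-C|y|^2$.
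Since $D_y$ has mean zero, $\|D_y\|_{L^1}\lesssim|y|^2$.
Also $\|D_y\|_{L^\infty}\lesssim|y|^p$, and hence $\|D_y\|_{L^2}\lesssim|y|^{1+p/2}$.
So $|f|^p$ is bounded in $H^s$ for some $s>3/2$.
The map is Lipschitz into $L^2$ on bounded sets, and the first assertion follows by interpolation.
For large $|\zeta|$, \eqref{eq:homog} follows from it after division by $|\zeta|^p$.
For bounded $|\zeta|$, it follows from boundedness.
\end{proof}

A \emph{layer} is a continuous function $\rho\ge0$ on $Q$ which is invariant under all spatial translations along some direction $\omega\in\Z^3\setminus\{0\}$.
A continuous nonnegative function of $(t,\xi\cdot x,\xi'\cdot x)$, with $\xi,\xi'\in\Z^3$, is a layer.
This is where we use $n\ge3$.
Let $\mathcal C$ be the set of countable sums of layers.
We call a real function $F\in C([0,1];C^\infty(\T^3))$ \emph{admissible} if
\[
R[F]:=F-|\cD F|^p
\]
is the sum of a positive constant and an element of $\mathcal C$.
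Put $\|f\|_*=\|f\|_{L^1(Q)}+\|f(0)\|_{L^\infty}$.
The next lemma removes one layer from $R[F]$.

\begin{Lemma}\label{L:step}
Let $F$ be admissible, with $R[F]=b+\rho+R_1$, where $b>0$ is constant, $\rho$ is a layer and $R_1\in\mathcal C$.
For every $\varepsilon>0$ there is an admissible $\tilde F$ such that
\[
R[\tilde F]=\tilde b+R_1+R_2,\qquad0<\tilde b\le b,\qquad R_2\in\mathcal C,
\]
with $\tilde b$ constant and $\int_QR_2+\|\cD\tilde F-\cD F\|_*\le\varepsilon$.
\end{Lemma}

\begin{proof}
Put $v=\cD F$ and let $\omega$ be a direction of invariance of $\rho$.
Fix a small $\delta\in(0,b/2)$.
Choose a smooth positive function $\varphi$ on $Q$, invariant along $\omega$, with $\rho\le\varphi^p\le\rho+\delta$.
By Lemma \ref{L:Wiener}, there is $0<\delta_1\le\min(\delta,1)$ such that
\begin{equation}\label{eq:delta}
\big\||v(t)+z|^p-|v(t)|^p\big\|_{\cA}\le\delta\quad\text{for all $t$, whenever }\|z\|_{C^2}\le\delta_1.
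\end{equation}
We shall choose $\eta$ small, $\kappa$ small, $J$ large and $\lambda$ large, in this order.

\emph{Step 1: the new source.}
Take $0\le g\in C_c^\infty((0,1))$ with
\[
|\operatorname{supp}g|\le\kappa,\qquad\int_0^1g^p=1,\qquad\sup_t\Big|\int_0^t(g^p-1)\Big|\le\kappa.
\]
Many equally spaced narrow bumps give such a function.
Let $\chi$ be continuous, with $0\le\chi\le1$, $\chi=1$ on $\operatorname{supp}g$, and $\int_0^1\chi\le2\kappa$.
For $\theta\in\T^J$, put
\[
\psi(\theta)=\gamma_J^{-1}\sum_{j=1}^Je^{i\theta_j},\qquad
\gamma_J=\Big\|\sum_{j=1}^Je^{i\theta_j}\Big\|_{L^p(\T^J)}\sim\sqrt J.
\]
Let $\Psi\ge0$ be a Fej\'er mean of $|\psi|^p$ with
\[
\big|\Psi-|\psi|^p\big|\le\min\big(1,\eta/\sup_t\|\varphi^p(t)\|_{\cA}\big).
\]
Its mean is $1$.
Since $|\psi|$ is invariant under a common rotation of the $\theta_j$, the coefficient of each $e^{i\theta_j}$ in $\Psi$ is zero.

Expand $L(g\varphi)=\sum_{\xi\cdot\omega=0}c_\xi(t)e^{i\xi\cdot x}$, and define a sum of Riesz products by
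\[
P(t,x,\theta)=\frac2{\gamma_J}\sum_\xi|c_\xi(t)|\prod_{j=1}^J\big(1-\cos(\theta_j+\xi\cdot x+\arg c_\xi(t))\big).
\]
The coefficient of $e^{i\theta_j}$ in $P$ is $-\gamma_J^{-1}L(g\varphi)$.
The $\theta$-mean of $P$ is $P_0(t)=2\gamma_J^{-1}\sum_\xi|c_\xi(t)|$, which tends to zero uniformly as $J\to\infty$.

Apply \eqref{eq:homog} to a ball containing all $\varphi(t)$ and all $v(t)+z$ with $\|z\|_{C^2}\le1$.
Let $C_\eta$ be the resulting constant plus $\sup_t\||v(t)|^p\|_{\cA}$.
It does not depend on $\kappa$ or $J$.
Put
\[
H(t,\theta)=\eta g^p(\Psi+2)+C_\eta\chi,\qquad
\mathbf F=F-\varphi^p+g^p\varphi^p\Psi+P+H.
\]
The $\theta$-mean $H_0$ of $H$ satisfies $\int_0^1H_0\le3\eta+2\kappa C_\eta$.
We define $\tilde F\in C([0,1];C^\infty)$ by substituting
\begin{equation}\label{eq:theta}
\theta_j=\lambda_j\,\omega\cdot x-\lambda_j^2|\omega|^2t,\qquad\lambda_j=\lambda^{3^j},\quad\lambda\in\mathbb N,
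\end{equation}
into $\mathbf F$.

\emph{Step 2: computation of $\cD\tilde F$.}
Write $\mathbf F=\sum_\nu F_\nu(t,x)e^{i\nu\cdot\theta}$, which is a finite sum.
Then $\cD\tilde F$ is obtained by substituting \eqref{eq:theta} into $\mathbf V=\sum_\nu V_\nu e^{i\nu\cdot\theta}$, where
\[
\hat V_\nu(t,\xi)=\int_t^1e^{i(\tau-t)\Omega}\hat F_\nu(\tau,\xi)\,d\tau,\qquad
\Omega=\Big|\xi+\omega\sum_j\nu_j\lambda_j\Big|^2-|\omega|^2\sum_j\nu_j\lambda_j^2.
\]
The monomials $\lambda_j$ and $\lambda_j\lambda_l$, $j\le l$, have distinct degrees in $\lambda$.
So $\Omega$ is a non-constant polynomial in $\lambda$ unless $\nu=0$, or $\nu$ is a standard basis vector $e_j$ and $\xi\cdot\omega=0$.
By the Riemann--Lebesgue lemma and dominated convergence in $\xi$, we have $V_\nu\to0$ in $C([0,1];C^2)$ as $\lambda\to\infty$, for $\nu\ne0,e_1,\dots,e_J$.
The remaining coefficients are
\[
V_{e_j}=-\gamma_J^{-1}\cD L(g\varphi)=\gamma_J^{-1}g\varphi,\qquad
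V_0=v+\cD\big((g^p-1)\varphi^p+P_0+H_0\big).
\]
Integration by parts in time shows that $\cD((g^p-1)\varphi^p)=O(\kappa)$ in $C([0,1];C^2)$.
With the parameters chosen in the stated order, we thus have
\begin{equation}\label{eq:V}
\mathbf V=v+z+g\varphi\psi,\qquad\sup_{t,\theta}\|z\|_{C^2_x}\le\delta_1,\qquad\int_0^1(P_0+H_0)\,dt\le\delta.
\end{equation}
Since $g(0)=0$ and $\|\psi\|_{L^2_x}\lesssim1$ after the substitution, it follows that
\[
\|\cD\tilde F-v\|_*\le2\delta+C\kappa^{1-1/p}\sup\varphi\le3\delta
\]
for small $\kappa$.

\emph{Step 3: the new defect.}
Put $e=|v|^p+g^p\varphi^p\Psi-|\mathbf V|^p$.
Then
\[
\mathbf F-|\mathbf V|^p=(b-2\delta)+R_1+\mathbf R_2,\qquad
\mathbf R_2=(\rho+\delta-\varphi^p)+P+(H+\delta+e).
\]
For every $(t,\theta)$ we have $\|e\|_{\cA_x}\le H+\delta$.
This follows from \eqref{eq:delta} where $g=0$.
Where $g>0$, it follows from \eqref{eq:homog} with $\zeta=g\psi$ and from the choice of $\Psi$.
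Expanding the real function $e$ as $\sum_\xi e_\xi(t,\theta)e^{i\xi\cdot x}$, we obtain
\[
H+\delta+e=\big(H+\delta-\|e\|_{\cA_x}\big)+\sum_\xi\big(|e_\xi|+\Re(e_\xi e^{i\xi\cdot x})\big).
\]
Each summand is continuous and nonnegative.
After the substitution \eqref{eq:theta}, it depends only on $t$, $\omega\cdot x$ and $\xi\cdot x$, so it is a layer.
The same holds for each summand of $P$, and $\rho+\delta-\varphi^p$ is also a layer.
Hence the function $R_2$ obtained from $\mathbf R_2$ belongs to $\mathcal C$, and $\tilde F$ is admissible.

Finally, $\mathbf R_2\le3\delta+P+2H$.
As $\lambda\to\infty$, the integrals over $Q$ of the substituted functions $P$ and $H$ tend to $\int_0^1P_0$ and $\int_0^1H_0$.
So $\int_QR_2\le6\delta$ for large $\lambda$, by \eqref{eq:V}.
It remains to take $\delta\le\varepsilon/9$.
\end{proof}

Let $F$ be admissible and $\varepsilon>0$.
Since constants are layers, we can write $R[F]=b+\sum_l\rho_l$ with $0<b<\varepsilon/3$.
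All but finitely many of the layers $\rho_l$ have combined integral less than $\varepsilon/3$.
Applying Lemma \ref{L:step} to the others one at a time, we find an admissible $\tilde F$ with
\begin{equation}\label{eq:iterate}
\int_QR[\tilde F]\le\varepsilon,\qquad\|\cD\tilde F-\cD F\|_*\le\varepsilon.
\end{equation}

The constant $F^0=b_0$, with $b_0^{p-1}=1/2$, is admissible, because $R[F^0]=b_0-b_0^p(1-t)^p\ge b_0/2$.
We iterate \eqref{eq:iterate} with a sequence $\varepsilon_m$ satisfying $\sum_m\varepsilon_m\le b_0/2$.
This gives admissible functions $F^m$, and $v^m=\cD F^m$ converges in $L^1(Q)$ to some $v$.
Also $v^m(0)$ converges uniformly to a continuous function $v_0$ with $\hat v_0(0)\ge b_0/2$.
The $L^p$ norm is lower semicontinuous on $L^1(Q)$.
We can therefore choose the $\varepsilon_m$ successively so small that $\|v\|_{L^p(Q)}\ge\|v^m\|_{L^p(Q)}-2^{-m}$ for all $m$.

On the other hand,
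\[
\int_Q|v^m|^p=\hat v^m(0,0)-\int_QR[F^m]\longrightarrow\hat v_0(0).
\]
Together with Fatou's lemma, this shows that $v\in L^p(Q)$ and $\|v^m\|_{L^p(Q)}\to\|v\|_{L^p(Q)}>0$.
By uniform convexity, $v^m\to v$ in $L^p(Q)$.
Hence $F^m=|v^m|^p+R[F^m]\to|v|^p$ in $L^1(Q)$, and $v=\cD|v|^p$ holds for each Fourier coefficient.

Extended by zero to $t\ge1$, the function $u=iv$ is a nonzero global weak solution with initial data $iv_0$.
It is not constant in space, since a nonzero solution of the form \eqref{eq:const} never vanishes.
\qed

\end{document}
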